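\documentclass{article}
\usepackage{amsmath,amssymb,framed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\HH{\mathbb H}\def\PP{\mathbb P}
\def\E{\mathcal E}\def\A{\mathcal A}\def\I{\mathcal I}\def\N{\mathcal N}
\def\Im{\operatorname{Im}}\def\Re{\operatorname{Re}}
\def\Tr{\operatorname{Tr}}\def\supp{\operatorname{supp}}
\def\eps{\varepsilon}\def\wt{\widetilde}
\def\Proof{\noindent{\bf Proof. }}
\def\QED{\ {\bf Q.E.D.}\par\medskip}

\begin{document}
\begin{center}
{\Large\bf Large deviations of eigenvalue counts for Gaussian matrices with an arbitrary external source; a spectral curve approach}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
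\end{center}

\begin{abstract}
We consider a GOE or GUE matrix plus a bounded deterministic matrix with arbitrary limiting spectrum, and the probability that the eigenvalue counting function takes prescribed values at $m$ points. We evaluate its rate of decay at speed $N^2$ in terms of a spectral curve. This curve is shown to exist, to be unique, and to have at most $m+1$ sheets and genus at most $m$, whatever the source. It also gives the conditioned eigenvalue density. For a macroscopic gap in the bulk the curve is rational or elliptic. For the Gaussian measure of a translated ball in operator norm the problem reduces to at most four real equations.
\end{abstract}
\tableofcontents

\section{Introduction and description of results}

The Gaussian ensemble with external source
\[
M_N=A_N+H_N
\]
is the sum of a deterministic real diagonal matrix $A_N$ and a real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrix $H_N$ with density proportional to $\exp(-\frac{\beta N}4\Tr H^2)$. We assume throughout that $\|A_N\|\le K$ and that the eigenvalue distribution of $A_N$ converges to a measure $\mu$. Nothing else is required of $\mu$. The typical spectrum of $M_N$ was found by Pastur \cite{Pa} in 1972. Our subject is the probability of an atypical one: an interval in the bulk may be empty, the spectrum may fit into too short an interval, or more generally the number $\N(s)$ of eigenvalues in $(-\infty,s]$ may take prescribed values at points $s_1<\dots<s_m$. Such probabilities decay like $e^{-cN^2}$, and the problem is to compute $c$.

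When $A_N=0$ the eigenvalues form a Coulomb gas and $c$ is given by an equilibrium problem on the line \cite{BAG}. It was solved by Dean and Majumdar \cite{DM} for confinement to an interval, and in \cite{MNSV,PC} for a gap and for the number of eigenvalues on a half-line. With a source of full rank, explicit formulas are known for the outward deviations of an extreme eigenvalue \cite{McK,BG}, which have speed $N$ and leave the density unchanged.

At speed $N^2$ one has the variational formula predicted by Matytsin \cite{Ma} and proved by Guionnet and Zeitouni \cite{GZ,Gu} (see also \cite{BGH}). It involves a free boundary problem for the complex Burgers equation, joining $\mu$ to the final spectrum. This has been solved for special pairs of measures and is otherwise treated numerically \cite{MM}. In our problem the final spectrum is unknown as well. Riemann--Hilbert problems and algebraic curves describe sources with two distinct eigenvalues \cite{BK,MFS}, but their size grows with the number of distinct eigenvalues. We know of no earlier evaluation of $c$, for a general source, in the case of a gap, of two-sided confinement or of general prescribed counts.

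We solve the problem for every $\mu$, every $m$ and all values of the counts. Theorem \ref{main1} attaches to these data a unique planar domain with at most $m$ holes, carrying two holomorphic functions and depending on at most $5m$ real parameters. Theorem \ref{main2} gives $c$ in closed form in terms of this {\em spectral curve}, together with the conditioned density. Confinement and gaps are worked out in Section \ref{secEx}. Only the leading order $N^2$ is considered.

The curve is finite because its sheets are counted over the plane in which the source lives. In that variable, Fourier dual to the eigenvalue, gap probabilities of double contour integral kernels with $m$ endpoints are governed by Riemann--Hilbert problems of size $m+1$, as Bertola and Cafasso showed for the Airy and Pearcey kernels \cite{BC}. We obtain the same count at the macroscopic level from a loop equation, of the kind used by Eynard \cite{Ey} for two-matrix models with hard edges. That equation contains $m$ unknown functions and does not determine the curve. The main step, in Section \ref{secEx1}, is to glue the liquid region of Matytsin's flow to the physical sheet, with no regularity assumption on the free boundary. This embeds the curve in the plane, which bounds its genus and locates the source on its boundary. Viewing a liquid region as half of a real curve is an idea of Kenyon and Okounkov \cite{KO}, developed for dimer models in \cite{ADPZ}. Uniqueness is proved in Section \ref{secUn} and the rate is computed in Section \ref{secRate}.

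\section{The spectral curve and the rate function}

Let $\HH$ be the upper half-plane. For a finite measure $\sigma$ on $\R$ we write
\[
G_\sigma(z)=\int\frac{d\sigma(y)}{z-y},\qquad U_\sigma(x)=\int\log|x-y|\,d\sigma(y),\qquad \E(\sigma)=\int U_\sigma\,d\sigma .
\]
For a probability measure, $F_\sigma$ and $Q_\sigma$ are the distribution and quantile functions. We fix $s_1<\dots<s_m$ and $0\le\alpha_1\le\dots\le\alpha_m\le1$.

Let $\Sigma$ be a domain obtained by removing $g\ge0$ disjoint compact discs from $\HH$, with coordinate $\zeta$. A proper holomorphic map $w:\Sigma\to\HH$ extends meromorphically across $\partial\Sigma$ by reflection. Each boundary circle covers $\R\cup\{\infty\}$ without ramification, so it carries at least one pole, and all poles are simple.

\begin{defn}\label{curve}
A spectral curve is such a domain $\Sigma$ together with holomorphic functions $w$, $f$ and $z=w+f$ on it, having the following properties.
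\begin{itemize}
\item[(C1)] The map $w:\Sigma\to\HH$ is proper and $w=\zeta+O(\zeta^{-1})$ at infinity. Its other poles $p_j$ are indexed by a subset $\mathcal S\subset\{1,\dots,m\}$.
\item[(C2)] The function $f$ is meromorphic at the poles of $w$, with $f=w^{-1}+O(w^{-2})$ at $\zeta=\infty$ and
\[
z=s_j+\frac{c_j}{(w-s_j)^2}+\frac{d_j}{(w-s_j)^3}+\cdots\qquad\text{at }p_j .
\]
\item[(C3)] There is a probability measure $\kappa$ on $\R$, with compact support avoiding the poles, such that $w\circ Q_\kappa=Q_\mu$ almost everywhere. Away from the poles, $fw'-G_\kappa$ extends analytically across $\R$ and $f$ extends analytically across the $g$ inner circles, both with real boundary values.
\item[(C4)] For $x\in\R$ and $t>0$ the equation $w+tf=x$ has at most one solution in $\Sigma$. We let $\rho(x,t)$ be the value of $-\Im f/\pi$ at the solution, and $0$ if there is none.
\item[(C5)] $\int_{-\infty}^{s_j}\rho(x,1)\,dx=\alpha_j$ for $j=1,\dots,m$.
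\end{itemize}
\end{defn}

The difference $\frac{w'(\zeta)}{w(\zeta)-w(\xi)}-\frac1{\zeta-\xi}$ is analytic near $\zeta=\xi$. So the analytic part of (C3) says that near a boundary point, in the coordinate $w$, the function $f$ is the Cauchy transform of the local image of $\kappa$ plus a function analytic and real on the axis.

\begin{framed}
\begin{theorem}\label{main1}
For every compactly supported $\mu$ and all $s_j,\alpha_j$ there is exactly one spectral curve. It satisfies $c_j\ne0$ for $j\in\mathcal S$, and $\kappa((-\infty,p_j))=\alpha_j$ if $p_j$ is real. All the poles on an inner circle $C$ have the same value of $\alpha_j$, denoted by $\alpha_C$.
\end{theorem}
\end{framed}

\begin{remark}
\rm We have $g\le|\mathcal S|\le m$, and $w$ has degree $|\mathcal S|+1$. The discs, the poles and the residues of $w$ amount to $3g+2|\mathcal S|\le5m$ real numbers. They determine the harmonic function $\Im w$, hence $w$. They then determine $\kappa$, by (C3) and the masses given in the theorem. Finally they determine $f$, whose imaginary part solves a Dirichlet problem. Finding the curve is thus a problem in finitely many unknowns, in which $\mu$ enters through integrals.
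\end{remark}

The function $fw'-G_\kappa$ is meromorphic near $\R$, has no residues and is $O(\zeta^{-2})$ at infinity. Let $R$ be its primitive near $\R$ with $R(-\infty)=0$.

\begin{framed}
\begin{theorem}\label{main2}
Let $0\le n_1\le\dots\le n_m\le N$ be integers with $n_j/N\to\alpha_j$. Then
\begin{equation}\label{ldp}
\lim_{N\to\infty}\frac1{N^2}\log\PP\big(\N(s_j)=n_j,\ j=1,\dots,m\big)=-\frac\beta2J,
\end{equation}
where
\begin{multline}\label{rate}
J=\frac12\iint\log\left|\frac{w(\xi)-w(\xi')}{\xi-\xi'}\right|d\kappa(\xi)\,d\kappa(\xi')-\frac12\int R\,d\kappa\\
+\frac14\sum_{j\in\mathcal S}d_j-\frac12\sum_C(1-\alpha_C)\oint_Cf\,dw .
\end{multline}
The quotient means $w'(\xi)$ on the diagonal, and $\oint_C$ is taken along a clockwise loop in $\Sigma$ around the inner circle $C$.

Conditionally on the event in \eqref{ldp}, the eigenvalue distribution of $M_N$ converges in probability to $\rho(x,1)\,dx$. For $j\in\mathcal S$ this density is asymptotic to $\pi^{-1}|c_j|^{1/2}|x-s_j|^{-1/2}$ on one side of $s_j$, the left one if $c_j>0$ and the right one if $c_j<0$. It vanishes near $s_j$ on the other side.
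\end{theorem}
\end{framed}

\section{The variational problem}\label{secVar}

We use three known facts, from \cite[Thm.~1.1 and Cor.~1.6]{GZ} and \cite[Sect.~2]{Gu}. Let $\mathcal P$ be the set of probability measures with finite second moment and finite $\E$.

\medskip\noindent{\bf (G1)} The eigenvalue distribution $\nu_N$ of $M_N$ satisfies a large deviation principle in the weak topology, with speed $\beta N^2/2$ and a good rate function $I$ independent of $\beta$. It is infinite outside $\mathcal P$, and on $\mathcal P$
\begin{equation}\label{I}
I(\sigma)=\frac12\int x^2d\sigma-\E(\sigma)-\frac34-\Theta(\mu,\sigma).
\end{equation}
Here $\Theta(\mu,\sigma)$ is the limit of the normalized Haar integrals
\[
\Theta_N(\Lambda)=\frac2{\beta N^2}\log\int\exp\Big(\frac{\beta N}4\Tr(2A_NU\Lambda U^*-A_N^2)\Big)dU
\]
along diagonal matrices $\Lambda$ whose eigenvalue distributions tend to $\sigma$ with bounded second moments.

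\medskip\noindent{\bf (G2)} $I(\sigma)$ is the minimum of $\I_{[0,1]}$ over paths of probability measures $\rho_t$ from $\mu$ to $\sigma$. Here $\I_{[a,b]}=\frac12\int_a^b\!\int k^2d\rho_t\,dt$, where $\partial_t\rho+\partial_x(\rho u)=0$ weakly and $u=k+{\rm p.v.}\int\frac{d\rho_t(y)}{x-y}$. If $\rho_a,\rho_b\in\mathcal P$, then
\begin{equation}\label{action}
\begin{gathered}
\I_{[a,b]}=\A_{[a,b]}+\tfrac12\E(\rho_a)-\tfrac12\E(\rho_b),\\
\A_{[a,b]}=\int_a^b\!\!\int\Big(\frac12\rho u^2+\frac{\pi^2}6\rho^3\Big)dx\,dt .
\end{gathered}
\end{equation}

\noindent{\bf (G3)} If $\sigma\in\mathcal P$ has compact support, the minimum is attained by a free Brownian bridge. By \cite{Bi,Gu} this path has uniformly bounded supports and a density $\rho$ which is continuous on $\R\times(0,1)$. On the {\em liquid region} $\Omega=\{(x,t):0<t<1,\ \rho>0\}$ the function $f=u-i\pi\rho$ is smooth, and
\begin{equation}\label{burgers}
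f_t+ff_x=0,\qquad |f|\le C\,(t(1-t))^{-1/2}.
\end{equation}

\begin{prop}\label{reduce}
On the set $\{\sigma:F_\sigma(s_j)=\alpha_j\text{ for all }j\}$ the function $I$ has a unique minimizer $\nu$. The limit \eqref{ldp} holds with $J=I(\nu)$, and conditionally on the event in \eqref{ldp} we have $\nu_N\to\nu$ in probability.
\end{prop}

The proof is given in Appendix \ref{appA}.

\section{Construction of the spectral curve}\label{secEx1}

In this section we build a spectral curve out of the minimizer $\nu$. Put $W(z)=z-G_\nu(z)$; this function maps $\HH$ into $\HH$.

\subsection{An equation of degree $m+1$}

\begin{prop}\label{loop}
There are functions $q_j$, holomorphic on $\C\setminus[-K,K]$, real on the real axis and $O(w^{-1})$ at infinity, such that
\begin{equation}\label{eqcurve}
\Big(z-w-G_\mu(w)+\sum_{j=1}^m\frac{q_j(w)}{z-s_j}\Big)\prod_{j=1}^m(z-s_j)=0
\end{equation}
on the graph $\Gamma=\{(w,z):z\in\HH,\ w=W(z)\}$.
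\end{prop}
\Proof Since $\nu$ does not depend on $\beta$, we take $\beta=2$. Let $\langle\cdot\rangle$ denote expectation conditioned on the event in \eqref{ldp}. Given distinct nonreal $z_0,\dots,z_m$, invertibility of Cauchy matrices provides $\gamma_0=1,\gamma_1,\dots,\gamma_m$ such that $\phi(x)=\sum_k\gamma_k/(z_k-x)$ vanishes at every $s_j$. Set
\[
V(M)=\phi(M)(w-A_N)^{-1}.
\]
For each $j$, the bounded Hermitian vector fields $V+V^*$ and $i(V-V^*)$ have the form $(M-s_j)Y+Y^*(M-s_j)$ with $Y$ smooth. Their flows therefore act on $M-s_j$ by congruences and preserve the event. Integration by parts produces no boundary term, and
\[
\Big\langle\sum_{a,b}\frac{\partial V_{ab}}{\partial M_{ab}}-N\Tr(M-A_N)V\Big\rangle=0 .
\]
Let $\mu_N$ be the eigenvalue distribution of $A_N$ and $T_N=N^{-1}\Tr(z-M)^{-1}(w-A_N)^{-1}$. After division by $N^2$ the identity reads $\sum_k\gamma_k\langle\Xi_N(z_k,w)\rangle=0$, where
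\[
\Xi_N(z,w)=\big(w-z+G_{\nu_N}(z)\big)T_N(z,w)+G_{\mu_N}(w)-G_{\nu_N}(z).
\]
By Montel's theorem $\langle T_N\rangle\to T$ along a subsequence. By Prop.~\ref{reduce}, $\langle\Xi_N\rangle$ then tends to
\[
\Xi(z,w)=(w-W(z))\,T(z,w)+G_\mu(w)-G_\nu(z).
\]
Fix $z_1,\dots,z_m$ and define $q_j$ by requiring $\Xi(z,w)=\sum_jq_j(w)/(z-s_j)$ at these points. The relation $\sum_k\gamma_k\Xi(z_k,w)=0$ extends this equality to every nonreal $z=z_0$. Conjugation symmetry shows that $q_j$ is real on the axis. Since $T=G_\nu(z)/w+O(w^{-2})$, we have $q_j=O(w^{-1})$. Setting $w=W(z)$ gives \eqref{eqcurve}.\QED

The left side of \eqref{eqcurve} is a monic polynomial of degree $m+1$ in $z$. By the implicit function theorem its roots near $w=\infty$ are convergent Laurent series with real coefficients,
\begin{equation}\label{roots}
z=w+w^{-1}+O(w^{-2})\qquad\text{and}\qquad z=s_j+O(w^{-2}),\quad j=1,\dots,m .
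\end{equation}
For large $z\in i\R_+$ the graph $\Gamma$ follows the first root. Hence $G_\nu$ is analytic and real near infinity, and $\nu$ has compact support.

Let $\Sigma$ be the normalization of the irreducible component of \eqref{eqcurve} in $\HH\times\C$ which contains $\Gamma$. For now it is an abstract connected Riemann surface, and $w:\Sigma\to\HH$ is proper. As $\Gamma$ is a smooth curve closed in $\HH\times\HH$, it is a connected component of $\Sigma\cap\{\Im z>0\}$.

Let $B$ be the open set of points $y\in\R\setminus\{s_1,\dots,s_m\}$ across which $G_\nu$ continues analytically from $\HH$, with $\Im G_\nu(y)<0$.

\begin{lemma}\label{full}
$\nu(B)=1$.
\end{lemma}
\Proof For $\nu$-almost every $y$, the function $W(y+i\eps)$ either tends to infinity or has a limit in $\HH$ as $\eps\downarrow0$. In the first case $y$ is one of the $s_j$, by \eqref{roots}. In the second, the corresponding points of $\Gamma$ accumulate at a point of $\Sigma$ where $z=y$. Except for countably many $y$, the function $z$ is a local coordinate there. The upper half of a coordinate disc then lies in $\Gamma$, so $W$ continues across $y$. As $\nu\in\mathcal P$ has no atoms, the exceptions carry no mass.\QED

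\subsection{The liquid region}

Take the path of (G3) from $\mu$ to $\nu$. Let $h(\cdot,t)$ be its distribution function and $X(\cdot,t)$ its quantile function. Then $dh=\rho\,(dx-u\,dt)$ and $|X_t|\le\sup_x|u|$. On $\Omega$ we set
\begin{equation}\label{wz}
w=x-tf,\qquad z=x+(1-t)f,\qquad \eta=h-t\rho u .
\end{equation}
By \eqref{burgers}, $dw$ and $dz$ are multiples of $dx-f\,dt=(1-t)\,dw+t\,dz$. So $\Omega$ is a Riemann surface, possibly disconnected, on which $(w,z)$ is a holomorphic immersion. We recover $t=\Im w/\Im(w-z)$, $x=(1-t)w+tz$ and $\pi\rho=\Im(w-z)$. Since $\rho$ is continuous, $(w,z)$ identifies $\Omega$ with a smooth curve closed in $\HH\times(-\HH)$. We also record the identities
\begin{equation}\label{forms}
f\,dw+d\big(\tfrac12tf^2\big)=f\,dx-\tfrac12f^2dt,\qquad d\eta=-\pi^{-1}\Im(f\,dw).
\end{equation}

Call $\alpha\in(0,1)$ {\em regular} if the level line $t\mapsto(X(\alpha,t),t)$, $0<t<1$, lies entirely in $\Omega$.

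\begin{lemma}\label{regular}
Almost every $\alpha$ is regular.
\end{lemma}
\Proof We use difference quotients. Let $\chi$ be smooth with compact support in $(\delta,1)$. Consider the paths $\rho^\pm=\rho(x\mp\eps\chi(t),t)$, whose velocities are $u^\pm=u(x\mp\eps\chi,t)\pm\eps\chi'$. The mean of their actions on $[\delta,1]$ exceeds that of $\rho$ by $\frac12\eps^2\int\chi'^2$. The action of $\frac12(\rho^++\rho^-)$ is at least that of $\rho$, by minimality. Convexity of the action in $(\rho,\rho u)$, with its exact kinetic remainder, gives
\[
\frac14\iint\frac{\rho^+\rho^-}{\rho^++\rho^-}(u^+-u^-)^2dx\,dt\le\frac{\eps^2}2\int\chi'^2dt .
\]
By Fatou's lemma $\iint_\Omega\rho\,(\chi'-\chi u_x)^2\le\int\chi'^2$. Now $\rho\,dx=d\alpha$. Hence, for almost every $\alpha$, the function $1_\Omega u_x^2$ is locally integrable in $t\in(0,1)$ along the level line, and the line is in $\Omega$ at $t=\frac12$. While it is in $\Omega$ we have $\frac d{dt}\log\rho=-u_x$ along it. So $\rho$ cannot reach zero at a time in $(0,1)$.\QED

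\subsection{Gluing at $t=1$}

Call $y\in\R\setminus\{s_1,\dots,s_m\}$ a {\em seam point} if there is a function $f_*$, holomorphic near $y$ with $\Im f_*<0$, such that $(z-f_*(z),z)\in\Omega$ for all $z$ near $y$ with $\Im z<0$.

\begin{lemma}\label{seam1}
At a seam point, $\Omega$ contains the lower half of a neighborhood of $(y,1)$, and $f_*$ is the continuation of $G_\nu$ from $\HH$.
\end{lemma}
\Proof The formulas $1-t=\Im z/\Im f_*$ and $x=z-(1-t)f_*$ define a local diffeomorphism taking $z=y$ to $(y,1)$. This gives the first claim and shows that $f$ is smooth up to $t=1$, with $f(x,1)=f_*(x)$. In particular $\nu$ has density $-\Im f_*/\pi$ near $y$.

Replace $h$ by $h+\eps\psi$, with $\psi$ smooth and supported near $(y,1)$. This preserves the constraints at the $s_j$. The first variation of $\A_{[1/2,1]}-\frac12\E(\rho_1)$ must therefore vanish. By \eqref{burgers} it reduces to the boundary term
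\[
\int\big(\Re G_\nu(x+i0)-u(x,1)\big)\psi(x,1)\,dx .
\]
Thus $f_*(x)=G_\nu(x+i0)$ near $y$.\QED

\begin{lemma}\label{seam2}
Seam points are dense in $B$. Every component of $\Omega$ contains the half-neighborhood attached to some seam point.
\end{lemma}
\Proof The levels $\alpha$ with $(X(\alpha,\frac12),\frac12)\in\Omega$ and $Q_\nu(\alpha)\in B$ form an open set of full measure, by Lemma \ref{full}. Let $[\alpha',\alpha'']$ be an interval in this set with regular endpoints, and put $y'=Q_\nu(\alpha')$, $y''=Q_\nu(\alpha'')$. It suffices to find a seam point in $(y',y'')$. Indeed every component of $\Omega$ contains a set of regular level lines of positive measure, and the regular lines which end near a seam point enter its half-neighborhood.

Let $\mathcal D$ be the region $\frac12<t<1$ between the lines of levels $\alpha'$ and $\alpha''$. Its bottom and sides form a curve $\gamma\subset\Omega$. By \eqref{burgers} we have $|z-x|\le C\sqrt{1-t}$, so $z(\gamma)$ accumulates on $\R$ only at $y'$ and $y''$. Choose a half-disc $\Delta\subset-\HH$ disjoint from $z(\gamma)$, with diameter $\ell\subset(y',y'')$.

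The map $z:\mathcal D\cap\Omega\cap z^{-1}(\Delta)\to\Delta$ is proper. Indeed, if $|\Im z|=\pi(1-t)\rho$ is bounded below, then so are $1-t$ and $\rho$, by \eqref{burgers}. By Lemma \ref{planar} this map has finitely many critical points. After shrinking $\Delta$, the preimage consists of finitely many unramified sheets. On the $k$-th sheet $f=f_k(z)$ is holomorphic with $\Im f_k<0$. Let $\kappa_k$ be the boundary measure of $-\Im f_k/\pi$ on $\ell$.

A regular level line with $y=Q_\nu(\alpha)\in\ell$ ends in one of the sheets, say the $k$-th, and $z\to y$ along it. Then $y\in\supp\kappa_k$. Otherwise $|\Im f_k|\le C|\Im z|$ near $y$, and $1-t=\Im z/\Im f_k$ could not tend to zero. The finitely many closed sets $\supp\kappa_k$ therefore cover $\ell$, and one of them contains an open interval $\ell'$.

Apply Lemma \ref{trace} to this sheet with time reversed, that is, with $(1-t,-\bar f,\bar z)$ in place of $(t,f,w)$. Since $F_\nu$ is continuous, a distribution function of $\kappa_k$ agrees with $F_\nu$ on a dense subset of $\ell'$. Hence $\kappa_k=\nu$ on $\ell'$. This measure has a positive analytic density because $\ell'\subset B$. So $f_k$ continues across $\ell'$ with negative imaginary part, and $\ell'$ consists of seam points.\QED

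\subsection{Conclusion of the construction}

{\bf Identification of $\Sigma$.} By Lemmas \ref{seam1} and \ref{seam2}, every component of $\Omega$ is an analytic continuation of $\Gamma$. Being closed in $\HH\times(-\HH)$, it is a component of $\Sigma\cap\{\Im z<0\}$.

Remove from $\Sigma$ the discrete set of critical points of $z$. In the remaining connected surface, $\{\Im z=0\}$ is a union of smooth arcs. If an arc has $\Gamma$ on one side, its image under $z$ contains an interval of $B$, hence a seam point, and the arc has $\Omega$ on the other side. If an arc has $\Omega$ on one side, its image contains seam points by definition, and it has $\Gamma$ on the other side. By connectedness,
\[
\Sigma\cap\{\Im z>0\}=\Gamma,\qquad\Sigma\cap\{\Im z<0\}=\Omega .
\]
It follows that $f=z-w$ has negative imaginary part on all of $\Sigma$.

\medskip\noindent{\bf Planarity.} We check (C4). For $t<1$ a solution of $w+tf=x$ lies in $\Omega$, where it is the point $(x,t)$. For $t=1$, two solutions would contradict the injectivity of $z$ on $\Gamma$, by the open mapping theorem. For $t>1$ the equation is $z+(t-1)G_\nu(z)=x$, which has at most one solution in $\HH$ \cite{Bi}. Moreover $\rho(x,1)$ is the density of $\nu$ by Lemma \ref{full}, so (C5) holds.

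The continuous map
\begin{equation}\label{Pi}
\Pi=(x,t):\Sigma\to\R\times(0,\infty),\qquad t=-\frac{\Im w}{\Im f},\quad x=w+tf,
\end{equation}
is thus injective, and $\Sigma$ is planar. By Lemma \ref{planar}, $w$ has finitely many critical points. So $\Sigma$ is the interior of a compact bordered surface lying over $\HH\cup\R\cup\{\infty\}$, and by Koebe's theorem it is a circle domain. The poles of $w$ correspond to distinct roots in \eqref{roots}, among them the first. We send that pole to $\zeta=\infty$ and its boundary circle to $\R$. After an affine normalization (C1) and (C2) hold.

\medskip\noindent{\bf The source.} Extend $\eta$ from $\Omega$ to $\Gamma$ by
\[
\eta=1-\frac1\pi\Im\Big(\int\log(z-y)\,d\nu(y)-\frac12f^2\Big).
\]
This agrees with \eqref{wz} on $\{\Im z=0\}$, so $\eta$ is a single-valued primitive of $-\pi^{-1}\Im(f\,dw)$ on $\Sigma$. Let $\kappa$ be the boundary measure of $-\Im f/\pi$, computed in the coordinate $w$ and carried to $\partial\Sigma$. By \eqref{roots} it vanishes near the poles.

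By Lemma \ref{trace} the boundary values of $\eta$ increase along $\partial\Sigma$, with increments given by $\kappa$. They do not jump at $p_j$, where $f\,dw$ has no residue. Since $\eta$ is single-valued, $\kappa$ vanishes on the inner circles. On $\R$ the boundary values go from $0$ to $1$, so $\kappa$ is a probability measure and they equal $F_\kappa$. Lemma \ref{trace} now says that $w(Q_\kappa(\alpha))$ is an $\alpha$-quantile of $\mu$ for almost every $\alpha$. This is (C3).

We have obtained a spectral curve for which $\rho(\cdot,t)$, $0<t\le1$, is the optimal path from $\mu$ to $\nu$.

\section{The flow of a spectral curve and uniqueness}\label{secUn}

Now let $(\Sigma,w,f)$ be any spectral curve. By (C2), (C3) and the minimum principle, $\Im f<0$. Define $\Pi$ by \eqref{Pi}, and put $u=\Re f$ and $P=\pi^2\rho^3/3$. Define $h$ and $X$ from $\rho$ as before. The points $(s_j,1)$, $j\in\mathcal S$, will be called {\em tips}.

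\begin{lemma}\label{flow}
\begin{itemize}
\item[(a)] $\Pi$ is an orientation preserving diffeomorphism onto $\{\rho>0\}$. It tends to $(s_j,1)$ at $p_j$, and $c_j\neq0$. The function $\rho$ is continuous off the tips. For bounded $t$, the supports are bounded and
\begin{equation}\label{bounds}
|f|\le C\big(t^{-1/2}+|t-1|^{-1/3}\big).
\end{equation}
Near a tip we also have $|f|\le C|x-s_j|^{-1/2}$.
\item[(b)] Each $\rho(\cdot,t)$ is a probability density, $h$ is continuous, and $dh=\rho\,(dx-u\,dt)$ off the tips. For $0<t<1$,
\begin{equation}\label{energy}
\int\Big(\frac12\rho u^2-\frac{\pi^2}6\rho^3\Big)dx=\frac12\sum_{j\in\mathcal S}d_j .
\end{equation}
If $\psi$ is continuous with compact support in $\R\times(0,\infty)$ and is $C^1$ off the tips, then
\begin{equation}\label{momentum}
\iint\big(\rho u(\psi_t+u\psi_x)-P\psi_x\big)dx\,dt=-\sum_{j\in\mathcal S}c_j\,\psi(s_j,1),
\end{equation}
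provided the integrand is integrable.
\item[(c)] The density $\rho(x,1)$ behaves near $s_j$ as stated in Theorem \ref{main2}. For $t>1$, $\rho(\cdot,t)$ is the free convolution of $\rho(\cdot,1)$ with the semicircle law of variance $t-1$.
\item[(d)] As $t\to0$, $X(\cdot,t)\to Q_\mu$ in $L^\infty$. The assertions of Theorem \ref{main1} about $\alpha_j$ hold.
\end{itemize}
\end{lemma}
\Proof (a) We have $dx-f\,dt=(w'+tf')\,d\zeta$. A zero of $w'+tf'$ would be a multiple solution of $w+tf=x$. It would split when $x$ is varied, contradicting (C4). This proves the first claim.

Near $p_j$ write $w-s_j=Le^{i\theta}$. By (C2),
\begin{equation}\label{tip}
1-\frac1t=\frac{\Im z}{\Im w}=-\frac{2c_j\cos\theta}{L^3}+O(L^{-4}),\qquad x-s_j=O(L^{-2}),\qquad|f|\sim L,
\end{equation}
and the first expansion may be differentiated in $\theta$. Near $\zeta=\infty$ we have $t\to\infty$. Where $w$ is bounded, Lemma \ref{trace} gives $|f|\le C(1+t^{-1/2})$. The bounds follow. If $\Pi(\zeta)$ tends to a point of $\R\times(0,\infty)$ which is neither a tip nor in the image, then $\zeta$ approaches $\partial\Sigma$ away from the poles, and $\pi t\rho=\Im w\to0$. So $\rho$ is continuous.

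Suppose $z-s_j\sim c\,(w-s_j)^{-n}$ with $c\ne0$ and $n\ge3$. The equation $w+tf=s_j$ becomes $(w-s_j)^{n+1}(1+o(1))=tc/(t-1)$. When the right side is large and negative there are two solutions in $\HH$, contrary to (C4). Hence $c_j\ne0$.

(b) For $k=1,2,3$ consider the closed forms
\[
\omega_k=\Im\Big(\frac{f^k}kdx-\frac{f^{k+1}}{k+1}dt\Big)=\Im\Big(\frac{f^k}kdz+d\,\frac{(t-1)f^{k+1}}{k(k+1)}\Big).
\]
Let $\Sigma^L$ be $\Sigma$ without the neighborhoods $|w-s_j|>L$ of the $p_j$ and $|w|>L$ of infinity. By Hopf's lemma $t$ is bounded on $\Sigma^L$. We claim that for $\psi$ of class $C^1$ off the tips and vanishing for small $t$, the integral $\int_{\Sigma^L}d\psi\wedge\omega_k$ is the sum of the integrals of $\psi\omega_k$ over the bounding half-circles.

To see this, apply Stokes' theorem on $\Sigma^L\cap\{\Im w>\eps\}$. On the part of $\{\Im w=\eps\}$ where $\psi\ne0$, the function $f$ is bounded and $\rho$ is of exact order $\eps$. The gradient estimate for the positive harmonic function $-\Im f$ gives $df/dw=O(1)$ there. Consequently $dx-u\,dt=d\Re w+t\,du=O(1)|dw|$, while $dx$ and $dt$ are $O(\eps^{-1})|dw|$. Thus
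\[
\omega_k=-\pi\rho u^{k-1}(dx-u\,dt)+O(\rho^3)(|dx|+|dt|)=O(\eps)|dw| ,
\]
and the claim follows.

By (C2), the integrals of $(\omega_1,\omega_2,\omega_3)$ over the half-circles equal $\pi(0,-c_j,d_j)$ at $p_j$ and $\pi(1,0,0)$ at infinity. Taking $\psi$ to depend on $t$ alone gives \eqref{energy}, and total mass one for $t\ne1$. Taking $k=1$ and $\psi$ supported off the tips gives the continuity equation. The time $t=1$ is covered by (a) and dominated convergence. By \eqref{tip}, $\omega_2$ has bounded total variation on the half-circles at $p_j$, so letting $L\to\infty$ gives \eqref{momentum}.

(c) The map $z$ from $\{t>1\}=\{\Im z>0\}$ to $\HH$ is proper, because $\Im w>\Im z$ and $z(p_j)$ is real. Large values on $i\R_+$ are taken only near $\zeta=\infty$, so its degree is one. As a function of $z$, $f$ has negative imaginary part and is asymptotic to $1/z$. It is therefore the Cauchy transform of a probability measure. This measure dominates $\rho(x,1)\,dx$ and so equals it. The behavior at $s_j$ follows by inverting the series in (C2). For $t>1$, (C4) is then Biane's description \cite{Bi} of the free convolution.

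(d) By \eqref{bounds}, $X(\cdot,t)$ converges uniformly to the quantile function of some measure $\mu_0$. The function $\eta=h-t\rho u$ satisfies \eqref{forms} on $\Sigma$. By (C2) and (C3), its boundary values are constant on each inner circle and equal $F_\kappa$ plus a constant on $\R$. Off $\supp\kappa$ and the poles they are limits of $h$. They therefore lie in $[0,1]$, which forces the last constant to vanish. Near $p_j$ they equal $h(s_j,1)=\alpha_j$, which proves the assertions on $\alpha_j$. Finally Lemma \ref{trace} gives $Q_{\mu_0}=w\circ Q_\kappa=Q_\mu$ almost everywhere.\QED

\subsection{Conclusion of the proof of Theorem \ref{main1}}

Only uniqueness remains. Take two spectral curves, and mark the quantities of the second with a tilde. We regard $\rho,P$ and $\wt\rho,\wt P$ as functions of $(\alpha,t)$, through $X$ and $\wt X$ respectively. We show that
\[
D(t)=\frac12\int_0^1\big(X(\alpha,t)-\wt X(\alpha,t)\big)^2d\alpha
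\]
is convex on $(0,\infty)$.

Let $\chi\ge0$ be smooth, with compact support either avoiding $t=1$ or contained in a short interval around it. In the first case we treat $(0,1)$ as a single piece. In the second we cut it at the levels $\alpha_j$, $j\in\mathcal S$. By Lemma \ref{flow}(c) and \eqref{bounds}, the parts of the first flow belonging to different pieces stay a positive distance apart for $t\in\supp\chi$.

On a piece $(\alpha',\alpha'')$, restrict $\wt X$ to $[\alpha'+\eps,\alpha''-\eps]$, extend it as a constant in $\alpha$ on both sides, and mollify in $(\alpha,t)$ at scale $\eps$. The result $Z$ is smooth and $Z_\alpha\ge0$. As $\eps\to0$ we have $(Z,Z_t)\to(\wt X,\wt X_t)$ in $L^2$ and $Z_\alpha\to1/\wt\rho$ almost everywhere.

Use \eqref{momentum} with a function $\psi$ equal to $\chi(t)\big(Z(h(x,t),t)-x\big)$ near each part of the flow. The integrand is integrable by Lemma \ref{flow}(a). A tip with $c_j>0$ is the right end of its part, and $\wt X(\alpha,1)\le s_j$ for $\alpha<\alpha_j$ by (C5). A tip with $c_j<0$ is the left end of its part, and $\wt X(\alpha,1)\ge s_j$ for $\alpha>\alpha_j$. In both cases $-c_j\psi(s_j,1)\ge o(1)$. In the variables $(\alpha,t)$, where $X_t=u$, we obtain
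\[
\iint X_t\,\big(\chi(Z-X)\big)_t\,d\alpha\,dt\ge\iint\chi P\,\big(Z_\alpha-\rho^{-1}\big)d\alpha\,dt+o(1).
\]
By Fatou's lemma this passes to the limit, with $\wt X$ in place of $Z$ and $\wt\rho^{\,-1}$ in place of $Z_\alpha$. Exchange the two curves and add the inequalities. With $Y=X-\wt X$,
\[
-\iint Y_t(\chi Y)_t\,d\alpha\,dt\ge\iint\chi\,(P-\wt P)\big(\wt\rho^{\,-1}-\rho^{-1}\big)d\alpha\,dt\ge0 .
\]
Hence $-\int\chi'D'\,dt\ge0$, and $D$ is convex.

By Lemma \ref{flow}(d), $D(0+)=0$. By (c), for $t>1$ both quantile functions are within a fixed distance of that of the semicircle law of variance $t-1$, so $D$ is bounded. A bounded nonnegative convex function on $(0,\infty)$ with $D(0+)=0$ vanishes identically. The two flows thus coincide, and $\wt\Pi^{-1}\circ\Pi$ is a bijection preserving $w$ and $f$. It is conformal, hence a M\"obius map since both domains are circle domains. By the normalization in (C1) it is the identity.\QED

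\section{Computation of the rate}\label{secRate}

In this section we prove \eqref{rate}. The other assertions of Theorem \ref{main2} are contained in Prop.~\ref{reduce}, Section \ref{secEx1} and Lemma \ref{flow}(c).

\medskip\noindent{\bf Integration along level lines.} For almost every $\alpha$ the level line lies in $\Sigma$ for $0<t\le1$, by Lemmas \ref{full} and \ref{regular}. Prolong it to $\zeta=\infty$ by the ray $z\in Q_\nu(\alpha)+i\R_+$ in $\Gamma$. Let $\Psi$ be the primitive of $f\,dw$ along this path with $\Psi=\log\zeta+o(1)$ at infinity, and put $\varphi(\alpha,t)=\Re(\Psi+\frac12tf^2)$.

On $\Gamma$ we have $\Psi+\frac12f^2=\int\log(z-y)\,d\nu(y)$, so $\varphi(\alpha,1)=U_\nu(Q_\nu(\alpha))$. Along a level line $dx=u\,dt$, so \eqref{forms} gives $\varphi_t=\frac12|f|^2$. Next,
\[
\frac12\rho u^2+\frac{\pi^2}6\rho^3=\frac14\rho|f|^2+\frac12\Big(\frac12\rho u^2-\frac{\pi^2}6\rho^3\Big).
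\]
Together with \eqref{energy} this yields
\[
\A_{[\delta,1]}=\frac12\E(\nu)-\frac12\int_0^1\varphi(\alpha,\delta)\,d\alpha+\frac{1-\delta}4\sum_jd_j .
\]
Since $J=\lim_{\delta\to0}\I_{[\delta,1]}$, formula \eqref{action} gives
\begin{equation}\label{Jlim}
J=\frac14\sum_jd_j-\frac12\lim_{\delta\to0}\int_0^1\big(\varphi(\alpha,\delta)-U_{\rho_\delta}(X(\alpha,\delta))\big)d\alpha .
\end{equation}
The two terms under the integral diverge separately if $\mu$ has atoms, so we compare them directly.

\medskip\noindent{\bf Splitting the source.} The real poles cut $\R$ into intervals $\ell_k$, each mapped bijectively onto $\R$ by $w$. Let $\mu_k$ be the image under $w$ of the restriction of $\kappa$ to $\ell_k$. For a small fixed $\eps$, the inverse branches map the rectangle $|\Re w|<K+2$, $0<\Im w<2\eps$ onto disjoint sets $\Sigma_k\subset\Sigma$. On $\Sigma_k$ we have $f=G_{\mu_k}(w)+v_k(w)$, with $v_k$ analytic across the axis.

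The time $t$ can tend to zero only at $\supp\kappa$. So there is $\delta_0>0$ such that every regular level line stays in a single $\Sigma_k$ for $t\le\delta_0$. Let $E_k$ be the corresponding set of levels, and $\rho_{\delta,k}$ the image of Lebesgue measure on $E_k$ under $X(\cdot,\delta)$. As $\delta\to0$ it converges to the image $\mu_k'$ under $Q_\mu$. By \eqref{bounds}, the line of level $\alpha\in E_k$ ends at the point $\xi(\alpha)\in\ell_k$ where $w=Q_\mu(\alpha)$.

Let $|\Re y|<K+1$ and $0<\Im y<\eps$. A solution of $w+\delta f=y$ in $\Sigma_k$ has $t>\delta$, whence $|w-y|\le C\sqrt\delta$; it also has $\Im w>\Im y$. For small $\delta$ the number of solutions is therefore independent of $y$. By Rouch\'e's theorem at $y=i\eps/2$, it is one. Let $g_\delta(y)$ be the value of $f$ at the solution.

The function $g_\delta$ is bounded and holomorphic. A boundary value $g_\delta(x+i0)$ is nonreal exactly when $(x,\delta)\in\Pi(\Sigma_k)$, so $\Im g_\delta(x+i0)=-\pi\rho_{\delta,k}(x)$ almost everywhere. Hence $g_\delta-G_{\rho_{\delta,k}}$ extends holomorphically across the axis. On a contour surrounding $[-K,K]$ it converges uniformly to $G_{\mu_k}+v_k-G_{\mu'_k}$. This limit must be holomorphic inside the contour. Thus $\mu_k'=\mu_k$, which means that $\xi(\alpha)$ has law $\kappa$, and $g_\delta-G_{\rho_{\delta,k}}\to v_k$ uniformly near $[-K,K]$.

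Now $\Psi+\frac12\delta f^2$ is a primitive of $g_\delta(y)\,dy$. Integrating the last limit, we get, uniformly in $\alpha\in E_k$,
\begin{equation}\label{diag}
\varphi(\alpha,\delta)-U_{\rho_{\delta,k}}(X(\alpha,\delta))\longrightarrow\big(\Re\Psi-U_{\mu_k}\circ w\big)(\xi(\alpha)).
\end{equation}
The difference on the right is understood by continuity up to $\ell_k$.

For the terms with $\alpha\in E_k$ and $\alpha'\in E_l$, $k\ne l$, we use $\rho_\delta\le C\delta^{-1/2}$ and $|X(\cdot,\delta)-Q_\mu|\le C\sqrt\delta$. They imply
\[
c\,|\alpha-\alpha'|\,|Q_\mu(\alpha)-Q_\mu(\alpha')|\le|X(\alpha,\delta)-X(\alpha',\delta)|\le C .
\]
Therefore
\begin{equation}\label{cross}
\int U_{\rho_{\delta,l}}\,d\rho_{\delta,k}\longrightarrow\int U_{\mu_l}\,d\mu_k .
\end{equation}
This follows from dominated convergence if the right side is finite, and from Fatou's lemma if it is $-\infty$. The second case is excluded by \eqref{Jlim}, since $J\ge0$.

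\medskip\noindent{\bf Final step: the branch of $\Psi$.} The prolonged level line joins $\xi(\alpha)$ to infinity and cuts $\Sigma$ in two. An inner circle $C$ carrying the pole $p_j$ is approached by the points of $\Gamma$ with $z$ near $s_j$. It thus lies on the left of the cut exactly when $s_j<Q_\nu(\alpha)$, which for almost every $\alpha$ means $\alpha_C<\alpha$. Deform the path to one running along the real axis from $-\infty$. We find that near $\xi(\alpha)$
\[
\Psi=\int\log(\zeta-\xi')\,d\kappa(\xi')+R(\zeta)+\sum_{C:\ \alpha_C<\alpha}\oint_Cf\,dw .
\]
The periods are real because $\eta$ is single-valued. Substituting this expression, \eqref{diag} and \eqref{cross} into \eqref{Jlim} gives \eqref{rate}.\QED

\section{Confinement and gaps}\label{secEx}

When $g=0$, reflection and Liouville's theorem give, with $r_j>0$,
\begin{equation}\label{genus0}
w=\zeta+\sum_{j\in\mathcal S}\frac{r_j}{p_j-\zeta},\qquad z=\zeta+\int\frac{d\kappa(\xi)}{w'(\xi)(\zeta-\xi)} .
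\end{equation}
The function $R$ is rational and vanishes at infinity, and $R+\frac12(w-s_j)^2$ is regular at $p_j$. Put $b_j=p_j-s_j+\sum_{l\ne j}r_l/(p_l-p_j)$. Expanding at $p_j$ to find $R$ and $d_j$, we reduce \eqref{rate} to
\begin{multline}\label{rate0}
J=\frac12\iint\log\Big|1+\sum_j\frac{r_j}{(p_j-\xi)(p_j-\xi')}\Big|d\kappa(\xi)\,d\kappa(\xi')\\
+\sum_j\int\Big(\frac{r_j^2}{4(p_j-\xi)^2}+\frac{r_jb_j}{2(p_j-\xi)}\Big)d\kappa(\xi)\\
+\sum_j\Big(\frac{r_j^2b_j}4z''(p_j)-\frac{r_j^3}{24}z'''(p_j)\Big).
\end{multline}

\subsection{Translated balls in operator norm}

Let $m=2$, $\alpha_1=0$ and $\alpha_2=1$. Consider functions $w$ as in \eqref{genus0} with $\mathcal S\subset\{1,2\}$ and $p_1<p_2$, where we read $p_1=-\infty$ if $1\notin\mathcal S$ and $p_2=+\infty$ if $2\notin\mathcal S$. Such a $w$ maps $(p_1,p_2)$ bijectively onto $\R$. Let $\kappa$ be the measure on this interval whose image is $\mu$, and define $z$ by \eqref{genus0}.

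\begin{cor}\label{ball}
Exactly one such $w$ satisfies
\begin{equation}\label{four}
z(p_j)=s_j,\qquad z'(p_j)=0\qquad(j\in\mathcal S)
\end{equation}
together with
\begin{equation}\label{ineq}
\sup_{\zeta<\min\supp\kappa}z(\zeta)\ge s_1,\qquad\inf_{\zeta>\max\supp\kappa}z(\zeta)\le s_2 .
\end{equation}
The probability that the spectrum of $M_N$ lies in $[s_1,s_2]$ is $\exp(-\frac\beta2N^2(J+o(1)))$, with $J$ given by \eqref{rate0}.
\end{cor}
\Proof We first show that the spectral curve has $g=0$. A loop around an inner circle is mapped by $\Pi$ to a Jordan curve in $\{\rho>0\}$. The part of $\Sigma$ outside the loop has unbounded image, so this curve encloses the tips belonging to the circle. But each tip is joined to infinity by a horizontal ray on which $\rho=0$, a contradiction. Theorem \ref{main1} then places $\supp\kappa$ in $(p_1,p_2)$, and \eqref{four} follows from (C2).

For any $z$ of the form \eqref{genus0}, the real values taken by $z$ on $\HH$ form the set where a free convolution with a semicircle law has positive density \cite{Bi}. The infimum and supremum of this set are the left sides in \eqref{ineq}. So \eqref{ineq} is equivalent to (C5), once the total mass is known to be one.

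It remains to show that \eqref{four} implies (C1)--(C4), which give total mass one as in Lemma \ref{flow}(b). Only the behavior at infinity and (C4) need comment. Put $d\sigma=d\kappa/w'$. The equation $z'(p_j)=0$ says that $\int(p_j-\xi)^{-2}d\sigma=1$. Hence $1=\int w'd\sigma=\sigma(\R)+\sum_jr_j$, which is the coefficient of $1/\zeta$ in $f$. Next,
\[
w+tf-x=\zeta-x+t\,G_\sigma(\zeta)+(1-t)\sum_j\frac{r_j}{p_j-\zeta}.
\]
Suppose that $\sigma$ has finitely many atoms. If $t\ge1$, this rational function has a real zero between any two consecutive finite poles. If $t<1$, it has one between consecutive atoms and one beyond each $p_j$. In both cases all but at most two of its zeros are real, so at most one lies in $\HH$. Hurwitz's theorem extends this to general $\sigma$.\QED

\begin{remark}
\rm For $j\in\mathcal S$ the corresponding inequality in \eqref{ineq} follows from \eqref{four}. As a check, take $\mu=\delta_0$ and the interval $[-s,s]$ with $s<2$. Then $\kappa=\delta_0$, $p_2=-p_1=s/2$ and $r_1=r_2=(4-s^2)/8$. Formula \eqref{rate0} becomes
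\[
J=\frac{s^2}4-\frac{s^4}{64}-\log\frac s2-\frac34,
\]
which is the Coulomb gas value of \cite{DM} in our normalization.
\end{remark}

\subsection{A gap in the spectrum}

\begin{cor}
Let $J(\alpha)$ be the value of \eqref{rate} for $m=2$ and $\alpha_1=\alpha_2=\alpha$. Then
\[
\lim_{N\to\infty}\frac1{N^2}\log\PP\big(M_N\text{ has no eigenvalue in }(s_1,s_2)\big)=-\frac\beta2\min_{0\le\alpha\le1}J(\alpha).
\]
For each $\alpha$ one of the following holds.
\begin{itemize}
\item[(i)] $g=0$, and \eqref{genus0}, \eqref{rate0} apply. If $\mathcal S\ne\emptyset$, then $\kappa$ has mass $\alpha$ to the left of the poles and $1-\alpha$ to their right.
\item[(ii)] $g=1$, every $p_j$ lies on the inner circle, and $w$ is an elliptic function of order at most three on the double of $\Sigma$. The measure $\kappa$ is the preimage of $\mu$ under the bijection $w:\R\to\R$.
\end{itemize}
\end{cor}
\Proof The probability is the sum of the $N+1$ probabilities in \eqref{ldp} with $n_1=n_2$. Each choice of $\alpha$ gives a lower bound. The largest term gives the upper bound, along subsequences on which $n_1/N$ converges. If $p_1$ and $p_2$ were on different boundary circles, a Jordan curve in $\{\rho>0\}$ would separate the two tips. This is impossible, because $\rho=0$ on the segment joining them. The rest follows from Theorem \ref{main1}.\QED

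\appendix
\section{Proof of Proposition \ref{reduce}}\label{appA}

{\bf The minimizer.} For $\eps\ge0$ let $\mathcal K_\eps$ be the closed set of probability measures with $F_\sigma(s_j-)\le\alpha_j+\eps$ and $F_\sigma(s_j)\ge\alpha_j-\eps$ for all $j$. Measures in $\mathcal P$ have no atoms, so $\mathcal K_0\cap\mathcal P$ consists of those with $F_\sigma(s_j)=\alpha_j$. This set is convex and nonempty. The good rate function $I$ attains its minimum on it.

If $\E(\mu)$ is finite, then $I+\frac12\E$ is convex on $\mathcal P$, by \eqref{action} and the convexity of $\A$ in $(\rho,\rho u)$. Moving the entries of $A_N$ by at most $\eps$ changes $\Theta(\mu,\sigma)$ by $O(\eps)$, so by approximation the convexity holds for every $\mu$. As $-\E$ is strictly convex, the minimizer $\nu$ is unique.

\medskip\noindent{\bf Upper bound.} For $\eps>0$ and large $N$, the event in \eqref{ldp} implies $\nu_N\in\mathcal K_\eps$. Apply (G1) and let $\eps\to0$. This gives the upper bound with $I(\nu)$. Intersecting $\mathcal K_\eps$ with the complement of an open neighborhood of $\nu$ gives a strictly larger rate. The conditional convergence will therefore follow from the lower bound.

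\medskip\noindent{\bf Lower bound.} The $s_j$ cut $\R$ into $m+1$ open intervals. In each of them restrict $\nu$ to a large compact subinterval and renormalize it to its former mass. Then convolve with a narrow uniform density, which does not decrease $\E$, by concavity. The function $\Theta(\mu,\cdot)$ is $K$-Lipschitz in the Wasserstein distance $W_1$. By \eqref{I} and dominated convergence we thus obtain $\nu'\in\mathcal K_0$ with a bounded, compactly supported density and $I(\nu')\le I(\nu)+\eps$.

The eigenvalue density of $M_N$ is
\[
\frac1{Z_N}\prod_{a<b}|x_a-x_b|^\beta\exp\Big(-\frac{\beta N}4\sum_ax_a^2+\frac{\beta N^2}2\Theta_N(x)\Big),
\]
where $\log Z_N=-\frac{3\beta}8N^2+o(N^2)$. Place the prescribed number of independent points in each interval. Draw them from the normalized restriction of $\nu'$, or from a fixed uniform law if that restriction is zero. Jensen's inequality with respect to this product measure, together with (G1), bounds the probability below by $\exp(-\frac\beta2N^2(I(\nu')+o(1)))$.\QED

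\section{Two lemmas on holomorphic functions}

\begin{lemma}\label{planar}
A proper holomorphic map from a planar Riemann surface, possibly disconnected, to a domain conformally equivalent to a disc has finitely many critical points.
\end{lemma}
\Proof Let $n$ be the degree. The preimage of a compact subdisc whose boundary avoids the critical values is planar and has at most $n$ boundary curves. Its Euler characteristic is therefore at least $-n$. By the Riemann--Hurwitz formula it contains at most $2n$ critical points.\QED

\begin{lemma}\label{trace}
Let $f$ be holomorphic with $\Im f<0$ on a half-disc $\Delta\subset\HH$ with open diameter $\ell\subset\R$. Let $\kappa$ be the boundary measure of $-\Im f/\pi$ on $\ell$, and let $\eta$ be a primitive of $-\pi^{-1}\Im(f\,dw)$. Put $t=-\Im w/\Im f$ and $x=w+tf$. Then $|f|\le C(1+t^{-1/2})$ near each point of $\ell$, and $\eta$ has nondecreasing boundary values $\eta_0$ with $d\eta_0=\kappa$.

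Suppose moreover that $h(\cdot,t)$ are the distribution functions of measures converging weakly to $\mu_0$ as $t\to0$, and that
\[
h(x,t)=\eta+\pi^{-1}\Im w\,\Re f
\]
at the points of $\Delta$ where $t<1$. Then, for $\kappa$-almost every $a$,
\[
[\eta_0(a-),\eta_0(a+)]\subset[F_{\mu_0}(a-),F_{\mu_0}(a)].
\]
\end{lemma}
\Proof Near a point of $\ell$ the Herglotz representation gives $f=G_{\kappa'}+v$. Here $\kappa'$ is a finite restriction of $\kappa$, and $v$ is analytic and real on the axis. Integrating gives the assertion on $\eta_0$. By the Cauchy--Schwarz inequality,
\[
|G_{\kappa'}|^2\le\kappa'(\R)\frac{-\Im G_{\kappa'}}{\Im w}\le C(1+t^{-1}).
\]

For $\kappa$-almost every $a$ the symmetric derivative of $\kappa$ is positive or infinite. Then $-\Im f$ is bounded below as $r\to0$ on each ray $w=a+re^{i\theta}$, $0<\theta<\pi$. Along the ray $t\to0$, and $x\to a$ by the bound on $f$. Every limit point of $h(x,t)$ thus lies in $[F_{\mu_0}(a-),F_{\mu_0}(a)]$.

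Let $\lambda=\kappa(\{a\})$. Along the same ray $(w-a)f\to\lambda$ and $\eta\to\eta_0(a+)-\lambda\theta/\pi$. Hence
\[
h(x,t)\longrightarrow\eta_0(a+)-\frac\lambda\pi(\theta-\sin\theta\cos\theta).
\]
As $\theta$ varies, these limits are dense in $[\eta_0(a-),\eta_0(a+)]$.\QED

\end{document}
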